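\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\key}{\mathrm{key}}
\newcommand{\loc}{\mathrm{locate}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\Large Dynamic Range Reporting in Linear Space\\ with Sublogarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a data structure for orthogonal range reporting on a dynamic set of $n$
points in the plane that occupies $O(n)$ words, reports the $k$ points of a
rectangle in time $O(\lg n/\lg\lg n+k\lg^\eps n)$, and handles insertions and
deletions in time $O(\lg^{2/3+\eps}n)$, for any constant $\eps>0$. With
$O(n\lg^\eps n)$ words the query time drops to the optimal
$O(\lg n/\lg\lg n+k)$. The times are expected and amortized. All earlier
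structures of this size and with polylogarithmic query time needed at least
logarithmic time per update, and the smallest one with sublogarithmic updates
used $O(n\lg^{2/3+o(1)}n)$ words. The core of the solution is a deterministic
deletion-only structure with worst-case queries. The result extends to higher
dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Planar orthogonal range reporting is one of the basic problems of computational
geometry, and a standard component of text indexes and of representations of
binary relations. We must store a set $P$ of $n$ points so as to support the
following operations:
\begin{eqnarray*}
\mathrm{report}(x_1,x_2,y_1,y_2) &:&
   \textrm{list the $k$ points of $P\cap([x_1,x_2]\times[y_1,y_2])$.}\\
\mathrm{insert}(p),\ \mathrm{delete}(p) &:&
   \textrm{add the point $p$ to $P$, or remove it from $P$.}
\end{eqnarray*}

When $P$ is {\em static}, the best known solutions \cite{Cha88,CLP11} use
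$O(ns)$ words and spend $O(t)$ time per reported point, where
\begin{equation}
\label{eq:pairs}
(s,t)~\in~\{\,(1,\lg^\eps n),~(\lg\lg n,\lg\lg n),~(\lg^\eps n,1)\,\}
\end{equation}
and $\eps>0$ is any constant.

When $P$ is {\em dynamic}, polylogarithmic update time forces
$\Omega(\lg n/\lg\lg n)$ query time on words of logarithmic size, even to
decide whether the rectangle is empty \cite{AHR98}. Mortensen \cite{Mor06}
matched this bound with sublogarithmic updates, and Chan and Tsakalidis
\cite{CT18} lowered the update time to $O(\lg^{2/3+o(1)}n)$. The space of both
structures is $n$ times their update time, and Chan and Tsakalidis left its
reduction to near-linear as future work. Dynamic structures of linear or
near-linear size do exist \cite{Cha88,Nek07,Ble08,Nek09}, but none of them has
$o(\lg n)$ update time.

We show that small space and fast updates can be had together. For each pair in
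(\ref{eq:pairs}) we obtain $O(ns)$ words, $O(\lg n/\lg\lg n+kt)$ query time, and
$O(\lg^{2/3+\eps}n)$ update time. Thus the space and the time per reported
point are those of the best static structures, and the additive term of the
query time is optimal. The update time is within a factor $\lg^\eps n$ of the
best known in any polylogarithmic space overhead. We do not improve its
exponent $2/3$.

The result comes from a general reduction. Any dynamic structure of
$n\lg^{O(1)}n$ words can be brought down to $O(ns)$ words, at the cost of adding
$O(\lg^{2/3+\eps}n)$ to its update time and $O(\lg n/\lg\lg n+kt)$ to its query
time. The reduction is deterministic, and the time it adds to queries is
worst-case.

Section~\ref{sec:related} reviews earlier work and says which ideas we take
from it. Section~\ref{sec:wavelet} recalls wavelet trees and how positions are
tracked through them. Section~\ref{sec:basic} reduces the deletion-only problem
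to queries inside small blocks. Section~\ref{sec:lazy}, which contains the main
new ingredient, solves the hardest of those queries and ends with
Theorem~\ref{thm:del}, on deletion-only sets. Section~\ref{sec:ins} adds
insertions, giving the reduction in Theorem~\ref{thm:red} and the main result
in Theorem~\ref{thm:main}. Two word-level procedures for blocks are postponed to
Section~\ref{sec:blocks}. Sections~\ref{sec:ext} and~\ref{sec:concl} contain
extensions and open questions.

\section{Related Work}
\label{sec:related}

Work on the dynamic problem has followed two lines, both starting from the
range tree. The first one minimizes time. Mehlhorn and N\"aher \cite{MN90} used
dynamic fractional cascading to reach $O(\lg n\lg\lg n)$ time per operation, plus
the output size. Mortensen \cite{Mor06} obtained optimal queries and
$O(\lg^{7/8+\eps}n)$ updates, by reducing the problem to instances so small that
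many points fit in a word. Wilkinson \cite{Wil14} sped up the three-sided case by
simulating external-memory buffering on such words. Chan and Tsakalidis
\cite{CT18} developed this approach into the fastest published solution for
general rectangles.

The second line minimizes space. Chazelle \cite{Cha88} stored only a few bits
per point at each level of the range tree, which gives linear space and
$O(\lg^2 n)$ time per update and per reported point. Nekrich \cite{Nek07} achieved
$O(\lg n+k)$ query time in $O(n\lg^\eps n)$ words. He then achieved
$O(\lg n+k\lg^\eps n)$ in linear space, and sublogarithmic query time with
randomization on integer coordinates \cite{Nek09}. The updates in these
structures take a higher power of $\lg n$. Blelloch \cite{Ble08} gave linear
space with $O(\lg n)$ updates, at a larger cost per reported point.
Table~\ref{tab:res} collects the bounds.

\begin{table}[t]
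\caption{Dynamic planar range reporting. Amortized and expected bounds are not
distinguished from worst-case ones.}
\label{tab:res}
\begin{center}
\small
\begin{tabular}{l|c|c|c}
Source & Space (words) & Query time & Update time\\
\hline
\cite{AHR98} & any & $\Omega(\lg n/\lg\lg n)$ & if $\lg^{O(1)}n$\\
\hline
\cite{MN90} & $O(n\lg n)$ & $O(\lg n\lg\lg n+k)$ & $O(\lg n\lg\lg n)$\\
\cite{Mor06} & $O(n\lg^{7/8+\eps}n)$ & $O(\lg n/\lg\lg n+k)$ & $O(\lg^{7/8+\eps}n)$\\
\cite{CT18} & $O(n\lg^{2/3+o(1)}n)$ & $O(\lg n/\lg\lg n+k)$ & $O(\lg^{2/3+o(1)}n)$\\
\hline
\cite{Cha88} & $O(n)$ & $O((k+1)\lg^2 n)$ & $O(\lg^2 n)$\\
\cite{Nek07} & $O(n\lg^\eps n)$ & $O(\lg n+k)$ & $O(\lg^2 n)$\\
\cite{Ble08} & $O(n)$ & $O(\lg n+k\lg n/\lg\lg n)$ & $O(\lg n)$\\
\cite{Nek09} & $O(n)$ & $O(\lg n/\lg\lg n+k\lg^\eps n)$ & $\lg^{O(1)}n$\\
\hline
Here & $O(n)$ & $O(\lg n/\lg\lg n+k\lg^\eps n)$ & $O(\lg^{2/3+\eps}n)$\\
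Here & $O(n\lg\lg n)$ & $O(\lg n/\lg\lg n+k\lg\lg n)$ & $O(\lg^{2/3+\eps}n)$\\
Here & $O(n\lg^\eps n)$ & $O(\lg n/\lg\lg n+k)$ & $O(\lg^{2/3+\eps}n)$\\
\end{tabular}
\end{center}
\end{table}

The two lines are hard to combine. The fast structures keep explicit copies of
the points in many secondary structures. The compact ones identify a point only
by its position in a list, and an update must visit the lists of all the levels
to keep those positions valid.

Navarro and Nekrich \cite{NN14} removed a similar
bottleneck from dynamic sequences. They observed that the levels of a wavelet
tree do not need to support dynamic rank queries. It is enough to {\em track} a
position from one level to the next, using pointers attached to blocks. Deleted
elements can stay in place, because they guide this tracking as well as live
ones do. The same holds in our structure. Our levels receive no insertions, so our block
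pointers are static and simpler than theirs.

In their setting, deleted elements matter only at the root and at the leaves. In
ours, a query reads entire intervals of intermediate levels, and it cannot pay
for the dead points it finds there. Nor can a deletion afford to visit every
level. We therefore notify most levels late, in batches, and divide each level
into short segments. A segment with many unremoved entries tolerates the delay,
because at least half of them are live. A segment with few entries is switched
to immediate notification. We will see that so few entries are ever switched
that this costs almost nothing.

Several other ingredients are borrowed. Pointers that skip levels are due to
Chazelle \cite{Cha88}, and we use the schemes of Chan, Larsen and
P\u{a}tra\c{s}cu \cite{CLP11}. The division into a tree of large degree and small
word-packed instances follows \cite{Mor06,Wil14,CT18}. The buffers are those of
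Arge \cite{Arg03}, simulated on words as in \cite{CP10,Wil14,CT18}. Finally,
Munro, Nekrich and Vitter \cite{MNV15} dynamized compressed text indexes by
keeping recent insertions in a small uncompressed structure and the rest in a few
deletion-only ones. We do the same in Section~\ref{sec:ins}.

\section{Wavelet Trees and Tracking}
\label{sec:wavelet}

We use a word RAM with words of at least $\lg n$ bits, and each coordinate is an
integer that fits in a word. Exponential search trees \cite{AT07} maintain $n$ such
integers in $O(n)$ words, with insertions, deletions and predecessor searches in
$O(\sqrt{\lg n})$ deterministic worst-case time.

Until Section~\ref{sec:ins} the points are given in advance and can only be
deleted. A point is {\em live} before its deletion and {\em dead} afterwards.
Using exponential search trees we replace coordinates by ranks, breaking ties
arbitrarily. This costs $O(n\sqrt{\lg n})$ time at construction and
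$O(\sqrt{\lg n})$ per operation. We add dummy points, outside every query, to make
$n$ a power of two. So each of $0,\ldots,n-1$ is the $x$-coordinate of one point
and the $y$-coordinate of one point. We assume that $n$ exceeds a suitable
constant, since smaller sets can be scanned.

Let $\lambda=\lg n$ and fix a constant $0<\delta\le 1/6$. We use the parameters
\[
\rho=\Theta(\lambda^\delta),\qquad \Delta=\Theta(\lambda^{1/3-\delta}),\qquad
F=2^\Delta,\qquad M=F^4,
\]
where $\rho$ is a power of two and $\Delta$ is a multiple of $\lg\rho$. Note that
$F$ is larger than any fixed power of $\lambda$, and that $\rho=O(\Delta)$. Hidden
constants may depend on $\delta$. Until Theorem~\ref{thm:del}, $(s,t)$ denotes one
of the pairs $(1,\rho)$, $(\lg\lambda,\lg\lambda)$ and $(\rho,1)$.

We store wavelet trees \cite{GGV03} in the matrix layout \cite{CNO15}. Consider $m\le n$
elements, where $m$ is a power of two. Each has a distinct {\em row} in $[0,m)$ and
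a {\em code} $d_1\ldots d_h$ of $h$ digits in base $\phi$. We require that $\phi$ is a
power of two, $\lg\phi=\Omega(\lg\lambda)$, $\lg m=O(h\lg\phi)$, and
$h\lg\phi=O(\lambda)$. {\em Level} $i$, for $0\le i\le h$, is the array $A_i$ of the
elements sorted lexicographically by
\[
\key_i=(d_i,d_{i-1},\ldots,d_1,\mathrm{row}).
\]
The elements that share the prefix $d_1\ldots d_i$ form a {\em node}. They are
contiguous in $A_i$ and sorted by row. For $i<i'$, the array $A_{i'}$ is obtained by
stably sorting $A_i$ by the {\em label} $(d_{i'},\ldots,d_{i+1})$. Only $A_h$ is stored
explicitly. The operation $\loc(i,p)$ returns the row and the code of $A_i[p]$, by
tracking that entry down to level $h$.

A {\em jump} from level $i$ to level $i'$ maps the position of an element in $A_i$ to
its position in $A_{i'}$, called its {\em target}. Let $\Phi=\phi^{i'-i}$ be the number
of labels and let $C=\Phi\cdot2^{\lceil\lg\lambda\rceil}$. If $C\ge m$ we store every
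target. Otherwise we cut $A_i$ into chunks of $C$ entries. For each chunk and label we
store a {\em base}: the number of entries of $A_i$ that have a smaller label, or have
that label and lie in an earlier chunk. For each entry we store its label and its
target modulo $C$. The target exceeds the corresponding base by a number in $[0,C)$, so
it is recovered in constant time. There are at most $m/\lambda$ bases, and the jump
takes $O(m\lg C)=O(m(i'-i)\lg\phi)$ bits.

Each level $i<h$ gets one jump. Write $h-i$ in some base $B$. In the first scheme the
jump decrements the lowest nonzero digit of $h-i$, and in the second it sets that
digit to zero. Let $e=1+\log_B h$. At most $h/B^j$ levels have their lowest nonzero
digit at place $j$. Hence in the first scheme the jump lengths add up to at most
$he$, and level $h$ is reached in at most $Be$ jumps. In the second scheme these
bounds are $Bhe$ and $e$. Our three pairs $(s,t)$ result from the first scheme with
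$B=\rho$, the first with $B=2$, and the second with $B=\rho$.

To build a jump we sort by $\key_{i'}$, append to each element its index, sort by
$\key_i$, and extract the stored fields. Each base is found by a binary search in
$A_{i'}$. This proves the following version of the result in \cite{Cha88,CLP11}.

\begin{lemma}
\label{lem:locate}
Operation $\loc$ can be supported in $O(t)$ time using $O(s\,mh\lg\phi)$ bits. The
structure is built with $O(h)$ sorts and scans of the $m$ elements and
$O(hm/\lambda)$ binary searches.
\end{lemma}

\section{Basic Structure}
\label{sec:basic}

We first describe the outer tree and its blocks. We then explain how runs of whole
blocks are searched, how a query is decomposed, and what a deletion does.

\subsection{Structure}

The {\em outer tree} is the wavelet tree of the $n$ points in which the row of a point
is its $y$-coordinate and its code is its $x$-coordinate, written with
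$H=\lceil\lambda/\Delta\rceil$ digits in base $F$. We apply Lemma~\ref{lem:locate} to it,
which takes $O(ns)$ words. After reversing the digits of each code once, any level can
be produced by radix sort in $O(n)$ time and words. So the construction takes $O(nH)$
time and $O(n)$ words of working space. Dead points are never removed from the levels.

The root has $n$ points, and each node of level $j\ge1$ has exactly $F^{H-j}$. We cut
each node of a level $j<H$ into {\em blocks} of $m$ consecutive entries, where $m$ is the
minimum of $M$ and the size of the node. Thus $m$ is a power of two, $F\le m\le M$, and
the block containing a position is found by a division. Inside a block, a point is
described by a pair $(c,r)$ of $O(\Delta)$ bits. Its {\em column} $c\in[0,F)$ is digit
$j+1$ of its code, and its {\em local row} $r\in[0,m)$ is its index in the block.

For a column $c$ and $0\le p\le n$, let $\down_c(p)$ count the entries of $A_j$ with column
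smaller than $c$, plus those with column $c$ among the first $p$. The entries with
column $c$ in an interval $[p,p')$ of $A_j$ occupy the interval
$[\down_c(p),\down_c(p'))$ of $A_{j+1}$. Both dead and live entries are counted, so these
functions never change. Each block stores the following.
\begin{itemize}
\item For each column $c$, the {\em block pointer} $\down_c(p_0)$, where $p_0$ is the
first position of the block.
\item For each local row, its column, the number of earlier rows of the block with that
column, and a {\em live bit}. With the block pointers, this tracks an entry to the next
level in $O(1)$ time.
\item The sorted array of its pairs $(c,r)$, with a static search tree of degree $\rho$
on top. The keys of a tree node take $O(\rho\Delta)=o(\lambda)$ bits, so a node is searched
with one table lookup. Two searches count the rows with column $c$ before a given row.
Hence any value $\down_c(p)$ is computed in $O(\Delta/\lg\rho)$ time.
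\end{itemize}
The block pointers take $O(n)$ words at level $H-1$, where $m=F$, and $O(n/F)$ words at
each other level. The rest takes $O(\Delta)$ bits per entry. All of it is built in $O(n)$
time per level.

A {\em block query} asks for the local rows of the live points of one block that lie in
$[a,b]\times[r_1,r_2]$. It is {\em one-sided} if $a=0$ or $b=F-1$. Each block has a
structure for one-sided queries (Section~\ref{sec:pst}) and a slower one for general
queries (Section~\ref{sec:lazy}). Table~\ref{tab:block} lists the bounds that we will
prove for them.

\begin{table}[t]
\caption{The two structures for queries inside a block of $m$ points. The last column is
the total time for the construction and all the deletions.}
\label{tab:block}
\begin{center}
\begin{tabular}{l|c|c|c}
Block query & Space (bits) & Query time & Total time\\
\hline
General (Lemma~\ref{lem:general}) & $O(s\,m\Delta)$ & $O(\rho\Delta^3+kt)$ & $O(mt)$\\
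One-sided (Lemma~\ref{lem:pst}) & $O(m\Delta)$ & $O(\Delta/\lg\rho+k)$ & $O(m\lg\lambda)$\\
\end{tabular}
\end{center}
\end{table}

\subsection{Whole Blocks}
\label{sec:whole}

Consider a level whose nodes have more than one block, so that $m=M$. Each block keeps
a doubly linked list of the live rows of each column. It also keeps an array $\nxt$,
where $\nxt[a]$ is the first column $c\ge a$ whose list is not empty. This takes
$O(\Delta)$ bits per entry, and it lists all the live points of the block with column in
$[a,b]$ in $O(1)$ time plus $O(1)$ per point.

For each pair of columns $a\le b$, let $Z_{a,b}$ be the set of blocks of the level that
have a live point with column in $[a,b]$. We store $Z_{a,b}$ as a sorted doubly linked
list and as a van Emde Boas tree \cite{vEB77} over the $n/M$ block numbers. The latter
uses $O(n/M)$ words and supports updates and successor searches in $O(\lg\lambda)$ time.
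All these sets take $O(n/F^2)$ words per level. To report the live points with column in
$[a,b]$ in a run of consecutive blocks, we make one successor search in $Z_{a,b}$ and then
follow the list. Each block visited inside the run contributes a point, so the time is
$O(\lg\lambda+k)$.

A deletion unlinks one row in $O(1)$ time. If this empties a column, we recompute $\nxt$
and update all the sets $Z_{a,b}$ for this block, in $O(F^2\lg\lambda)$ time. A column is
emptied at most once. Hence these repairs, and the initialization of the sets, cost
$O(F^3\lg\lambda)=O(M)$ per block in total.

\subsection{Queries}

Let the query be $[x_1,x_2]\times[y_1,y_2]$. We test directly the points with
$x$-coordinates $x_1$ and $x_2$. If $x_1<x_2$, let $v$ be the last node common to the
paths of $x_1$ and $x_2$ in the outer tree. Any other point with $x$-coordinate in
$[x_1,x_2]$ leaves those paths at exactly one node, in one of three ways:
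\begin{itemize}
\item at $v$, with a column strictly between those of $x_1$ and $x_2$;
\item at a node below $v$ on the path of $x_1$, with a column larger than that of $x_1$;
\item at a node below $v$ on the path of $x_2$, with a column smaller than that of $x_2$.
\end{itemize}

We track the interval $[y_1,y_2+1)$ of $A_0$ down both paths with the functions
$\down_c$. This gives, in each of the at most $2H$ nodes, the interval of its entries
whose $y$-coordinate is in $[y_1,y_2]$. We make a block query in the first and the last
block that meet the interval, and treat the blocks between them as in
Section~\ref{sec:whole}. All the block queries are one-sided, except for at most two at
$v$. Each entry found is converted into a point with $\loc$. The total time is
\[
O\big(H(\Delta/\lg\rho+\lg\lambda)+\rho\Delta^3+kt\big)~=~O(\lambda/\lg\lambda+kt),
\]
because $H\Delta=O(\lambda)$, $\lg\rho=\Theta(\lg\lambda)$, and
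$\rho\Delta^3=O(\lambda^{1-2\delta})$.

\subsection{Deletions}

To delete a point we start at its position in $A_0$ and track it through the $H$ levels.
In each block reached we clear its live bit, update the lists of Section~\ref{sec:whole},
and pass the deletion to the two structures for block queries. By Table~\ref{tab:block},
the construction and all the deletions together cost $O(n(\lg\lambda+t))$ per level.

\section{Lazy Deletions and General Block Queries}
\label{sec:lazy}

We now fix a block of $m$ points. General queries will be answered with a second wavelet
tree, of degree $\rho$. It has $\Delta/\lg\rho$ levels, but a deletion may spend only
$O(t)$ amortized time in the block, so it cannot visit them one by one.

A {\em record} is a string of $O(\Delta)$ bits. We choose a power of two
$K=\Theta(\lambda/\Delta)$ such that $K$ of our records fit in $\lambda/8$ bits; such a
packed sequence of at most $K$ records is a {\em batch}. The word operations we need have
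at most three arguments of $\lambda/8$ bits, plus $o(\lambda)$ further bits. They take
constant time with tables that are shared by all blocks and built in $o(n)$ time and
space. We also set
\[
\tau=2(4\Delta+2)K=\Theta(\lambda),
\]
and let $g=\Theta(\lambda\Delta)$ be the least power of two with $g\ge\Delta\tau$. Both $K$
and $g$ divide $m$.

\subsection{Structure}

The {\em inner tree} is the wavelet tree of the block in which the row of a point is its
local row and its code is its column, written with $D=\Delta/\lg\rho$ digits in base
$\rho$. Call its levels $B_0,\ldots,B_D$. By Lemma~\ref{lem:locate} it supports $\loc$ in
$O(t)$ time within $O(s\,m\Delta)$ bits.

We cut each level $B_i$, $1\le i\le D$, into {\em segments} of $g$ entries. A segment
stores the value of $\key_i$ for its first entry, a vector of $g$ {\em marks} that are
initially all 1, and its number of 1s. The mark of a dead point is cleared at some time
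after its deletion. Until then we call it {\em stale}.

The {\em tag} of a point consists of its column, its local row, and, for each $i$, its
offset within its segment of $B_i$. A tag has $O(\Delta+D\lg g)=O(\Delta)$ bits, so it is
a record. It determines $\key_i$ for every $i$, and comparing this key with the first keys
of the segments determines the segment of the point. The tags are stored in an array
indexed by local row. Section~\ref{sec:build} builds this array, the inner tree and the
first keys in $O(m)$ time.

Level $i$ has a complete binary {\em routing tree} $T_i$ whose leaves are its segments. An
internal node stores the first key of its right subtree. Every node, including the leaves,
has a {\em buffer} of fewer than $K$ tags. The block also has one {\em input buffer} of
fewer than $K$ tags. We maintain this invariant:
\begin{quote}
$(\ast)$~~Live points have mark 1. The tag of every point with a stale mark in $B_i$ is in
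the input buffer, or in a buffer on the path of $T_i$ from the root to its segment.
\end{quote}
A path has at most $\lg m+1\le4\Delta+1$ nodes. Therefore {\em every segment has fewer than
$\tau/2$ stale marks}.

A segment is {\em dense} while it has at least $\tau$ marks equal to 1, and {\em sparse} from
then on. In a dense segment, more than half of the 1s belong to live points. A sparse
segment keeps an exact doubly linked list with one {\em link} for each of its live points.
A link stores the local row of the point and identifies the segment. Every point also has a
list of its own links, over all the levels. A segment receives fewer than $\tau$ links, once,
so the number of links ever created in the block is at most
\begin{equation}
\label{eq:links}
D\cdot\frac{m}{g}\cdot\tau~\le~m.
\end{equation}
Hence pointers to links take $O(\Delta)$ bits.

A segment is {\em exhausted} if it is sparse and its list is empty. The other segments of a
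level are kept in a sorted doubly linked list. Each node of $T_i$ has a flag telling whether
all the segments below it are exhausted. Using the flags we find in $O(\Delta)$ time the first
segment after a given one that is not exhausted.

The marks take $Dm$ bits, the routing trees take $O(\lambda Dm/g)=O(m)$ bits, and the tags and
links take $O(m\Delta)$ bits. The marks and the routing trees are initialized in $O(m)$ time.

\subsection{Deletions}

When a point is deleted, its live bit is cleared first. We then remove each of its links from
the list of its segment, and append its tag to the input buffer. If the input buffer reaches $K$
tags, we empty it and {\em push} a copy of that batch into the root of each $T_i$.

To push a batch into a node we add it to the buffer. If the buffer now has at least $K$ tags, we
take out exactly $K$ of them, which leaves fewer than $K$. At an internal node, one lookup splits
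these $K$ tags according to the stored key, and we push the two parts into the children. At a
leaf we clear the $K$ marks whose offsets appear in the tags, and subtract $K$ from the number of
1s. For this the marks are divided into $O(g/\lambda)=O(\Delta)$ pieces of at most $\lambda/8$
bits, and each piece is updated with one lookup on the piece and the batch. These steps preserve
$(\ast)$. They are carried out for sparse segments too.

When the number of 1s of a segment first drops below $\tau$, we list its 1s and apply $\loc$ to
each. We create a link for each of these points whose live bit is set. By $(\ast)$ this gives
exactly the live points of the segment. Whenever a segment becomes exhausted, we remove it from
the list of its level and update the flags above it.

We add up the costs over all the deletions. A tag leaves each node on its path in $T_i$ at most
once, and tags always leave in groups of $K$. So $T_i$ performs $O(m\Delta/K)$ splits, of constant
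cost each, and at most $m/K$ leaf updates, of cost $O(\Delta)$ each. Over the $D$ trees this is
\[
O(Dm\Delta/K)~=~O(m\Delta^3/\lambda)~=~O(m).
\]
A segment becomes sparse at most once, at cost $O(\Delta+\tau t)$, and becomes exhausted at most
once, at cost $O(\Delta)$. Each link is removed at most once, in constant time. By
(\ref{eq:links}), all these steps cost $O(mt)$.

\subsection{Queries}

Let the query be $[a,b]\times[r_1,r_2]$. The interval $[a,b]$ is a disjoint union of $O(\rho D)$
sets, each made of all the columns with a given prefix of $i$ digits, for some $1\le i\le D$. The
points with that prefix and local row in $[r_1,r_2]$ form an interval $I$ of $B_i$. We find $I$ by
binary search on $\key_i$, using $\loc$, in $O(\Delta t)$ time. It remains to report the live
points of $I$.

Consider the first and the last segment that meet $I$. For each of them we copy its marks, and go
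through the input buffer and the buffers on its path in $T_i$. In the copy we clear the marks of
those tags whose keys belong to the segment; the lookups receive the first keys of this segment and
the next one as arguments. There are $O(\Delta)$ buffers and $O(\Delta)$ pieces, so this takes
$O(\Delta^2)$ time. By $(\ast)$ the 1s of the copy are now exactly the live points. We list those
inside $I$ and apply $\loc$ to them.

Among the segments strictly between these two, we visit only those that are not exhausted. The first
one is found in $O(\Delta)$ time and each further one in $O(1)$ time. For a sparse segment we output
its list, which is not empty. For a dense segment with $\ell\ge\tau$ marks equal to 1, we list the 1s
in $O(\Delta+\ell)=O(\ell)$ time, apply $\loc$ to each, and output those whose live bit is set. More
than $\ell/2$ points are output. In both cases we spend $O(t)$ time per reported point.

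Since $t=O(\Delta)$, each of the $O(\rho D)$ intervals costs $O(\Delta^2)$ time plus $O(t)$ per reported
point. We have shown the following.

\begin{lemma}
\label{lem:general}
A block of $m$ points can be stored in $O(s\,m\Delta)$ bits so that any block query takes
$O(\rho\Delta^3+kt)$ worst-case time. The construction and all the deletions take $O(mt)$ time in total.
\end{lemma}

We can now put the deletion-only structure together, using Lemma~\ref{lem:pst} of
Section~\ref{sec:blocks} for the one-sided queries. The blocks take $O(s\,n\Delta)$ bits on each of the
$H$ outer levels, which is $O(ns)$ words. The other components also fit in $O(ns)$ words, and the
construction needs only $O(n)$ further words because it handles one level and one block at a time. The
query time was bounded in Section~\ref{sec:basic}. The construction and the deletions take
$O(nH(\lg\lambda+t))=O(n\lambda^{2/3+2\delta})$ time. Choosing $\delta=\min(\eps/2,1/6)$ we get our first
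result.

\begin{theorem}
\label{thm:del}
Let $\eps>0$ be a constant and let $(s,t)$ be a pair in {\rm(\ref{eq:pairs})}. A set of $n$ points in the
plane can be maintained under deletions in $O(ns)$ words, with range reporting queries in
$O(\lg n/\lg\lg n+kt)$ worst-case time. The construction and any sequence of deletions take
$O(n\lg^{2/3+\eps}n)$ time in total, within the same space. The structure is deterministic.
\end{theorem}

\section{Insertions}
\label{sec:ins}

Let $\cD$ be any dynamic structure for the problem that, after $n$ insertions, uses $O(n\lg^c n)$ words
for a constant $c>0$, answers queries in $O(q(n)+k)$ time, and has $O(u(n))$ amortized update time. We
assume that $q$ and $u$ are nondecreasing. We will give $\cD$ so few points that its size becomes linear.

We work in phases. A phase that starts with $N$ points lasts for $\lceil N/2\rceil$ updates, so the number
of live points stays $\Theta(N)$. Sets of constant size are again just scanned. Let
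\[
\beta=\lceil\lg^{\eps/2}N\rceil,\qquad r=\lceil 2c/\eps\rceil,\qquad b=\lceil N/\beta^r\rceil .
\]
The live points are partitioned among one instance of $\cD$ and $r=O(1)$ deletion-only structures
$P_1,\ldots,P_r$. The latter are those of Theorem~\ref{thm:del}, with $\eps/2$ in place of $\eps$. When a
phase starts, all the points are put in a new $P_r$ and the other structures are empty. A dictionary, made
of exponential search trees, tells which structure holds each live point.

A query is sent to all $r+1$ structures. A deletion is sent to the structure that holds the point. An
insertion goes to $\cD$. After the $(ib)$-th insertion of the phase, for $i=1,2,\ldots$, we take the largest
$j\le r$ such that $\beta^{j-1}$ divides $i$. We build a new $P_j$ on the live points of $\cD$ and of
$P_1,\ldots,P_j$, update their entries in the dictionary, and restart $\cD$ and $P_1,\ldots,P_{j-1}$ as empty
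structures. This is the logarithmic method \cite{BS80} in base $\beta$.

An instance of $\cD$ receives at most $b\le N/2$ insertions. Since $\beta^r\ge\lg^c N$, it uses $O(N)$ words.
For $j<r$, the structure $P_j$ is emptied every $b\beta^j$ insertions, so it is built on at most $b\beta^j$
points. The structure $P_r$ is built on $O(N)=O(b\beta^r)$ points. The total space is thus $O(Ns)$ words, also
during a reconstruction.

Each $P_j$ is rebuilt at most once every $b\beta^{j-1}$ insertions. By Theorem~\ref{thm:del}, building it and
processing all its future deletions costs $O(b\beta^j\lg^{2/3+\eps/2}N)$. Summed over $j$, this is
$O(r\beta\lg^{2/3+\eps/2}N)=O(\lg^{2/3+\eps}N)$ per insertion. The reconstruction at the start of a phase is
charged to the updates of the previous phase. We have proved the following reduction.

\begin{theorem}
\label{thm:red}
Suppose that dynamic planar range reporting can be solved in $n\lg^{O(1)}n$ words, with $O(q(n)+k)$ query time
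and $O(u(n))$ amortized update time. Then, for any constant $\eps>0$ and any pair $(s,t)$ in
{\rm(\ref{eq:pairs})}, it can be solved in $O(ns)$ words, with $O(q(n)+\lg n/\lg\lg n+kt)$ query time and
$O(u(n)+\lg^{2/3+\eps}n)$ amortized update time. The reduction is deterministic, and the time it adds to each
query is worst-case.
\end{theorem}

For $\cD$ we take the structure of Chan and Tsakalidis \cite{CT18}. We use only that it occupies
$O(n\lg^{2/3+o(1)}n)$ words, and that it supports queries in $O(\lg n/\lg\lg n+k)$ and updates in
$O(\lg^{2/3+o(1)}n)$ expected amortized time. This yields our main result.

\begin{theorem}
\label{thm:main}
Let $\eps>0$ be a constant. A set of $n$ points in the plane can be maintained under insertions and deletions,
in $O(\lg^{2/3+\eps}n)$ time per update, with any of these bounds for range reporting:
\begin{itemize}
\item $O(n)$ words and $O(\lg n/\lg\lg n+k\lg^\eps n)$ query time;
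\item $O(n\lg\lg n)$ words and $O(\lg n/\lg\lg n+k\lg\lg n)$ query time;
\item $O(n\lg^\eps n)$ words and $O(\lg n/\lg\lg n+k)$ query time.
\end{itemize}
The times are expected and amortized.
\end{theorem}

\section{Word-Level Procedures for Blocks}
\label{sec:blocks}

Two tasks remain: building the inner tree of a block in linear time, and answering one-sided block queries.
Both use the batches of $K=\Theta(\lambda/\Delta)$ records defined in Section~\ref{sec:lazy}.

\subsection{Building the Inner Tree}
\label{sec:build}

An array of $m$ records is stored as $m/K$ batches. A scan that rewrites each record as a function of the record,
its index and $O(\Delta)$ bits of parameters takes one lookup per batch, and so $O(m/K)$ time. This includes scans
that extract some fields into a more tightly packed array.

Sorting one batch and merging two sorted batches also take one lookup each, for any of the orders $\key_i$. Two
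sorted arrays can then be merged in constant time per batch \cite{AH97}. Since $\lg m\le4\Delta$, mergesort sorts
the array in $O(m\Delta/K)$ time.

Lemma~\ref{lem:locate} needs $O(D)$ sorts and scans, and $O(Dm/\lambda)$ binary searches of cost $O(\Delta)$. For the
tags we do the following for each $i$: sort by $\key_i$, write the index modulo $g$ into the $i$-th offset of each
record, and read off every $g$-th key. At the end we sort by local row. The total time is
\[
O(Dm\Delta/K+Dm\Delta/\lambda)~=~O(m\Delta^3/\lambda)~=~O(m).
\]

\subsection{One-Sided Queries}
\label{sec:pst}

We treat the queries with $b=F-1$; those with $a=0$ use a second copy with the columns reversed. We use a priority
search tree \cite{McC85} with a batch in each node, as in \cite{Wil14,CT18}. Since there are no insertions, it needs
no buffers.

The records are the pairs $(c,r)$, ordered lexicographically. The tree has degree $\rho$, except that the root may have
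fewer children. Each leaf covers $K$ consecutive local rows, and all the leaves have the same depth
$O(\Delta/\lg\rho)$. The ancestor of a leaf at a given depth is found by arithmetic. Each node holds a sorted batch,
subject to three invariants:
\begin{enumerate}
\item the nodes hold exactly the live records, each once, on the path to the leaf of its row;
\item the records of a node are larger than those of its proper descendants;
\item if a node is empty, so are all its descendants.
\end{enumerate}
An internal node also stores the largest record of each nonempty child. This summary has $O(\rho\Delta)=o(\lambda)$
bits, and is corrected in constant time whenever a child changes. There are $O(m/K)$ nodes of $O(\lambda)$ bits, for a
total of $O(m\Delta)$ bits.

\paragraph{Queries.}
We visit the nodes on the paths to rows $r_1$ and $r_2$. At each visited node, one lookup extracts its records that lie
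in the query range. Another lookup, on the summary, gives the children whose rows all lie in $[r_1,r_2]$ and whose
largest record has column at least $a$. We visit those children recursively. By invariants 2 and 3, no answer is missed.
Each visited node outside the two paths reports at least its largest record, so the time is $O(\Delta/\lg\rho+k)$.

\paragraph{Refilling a node.}
Suppose that a node $u$ is empty and the subtrees of its children satisfy the invariants. We {\em refill} $u$ in rounds,
until it holds $K$ records or it has no nonempty child. Let $|u|$ be its current number of records. In a round we form
the list of the $K-|u|$ largest records of the children, or all of them if there are fewer, in decreasing order. If this
list contains the smallest record of some child, we cut it just after the first such record. We move the records of the
list to $u$. If this empties a child, we refill that child. Apart from the recursive call, a round takes $O(\rho)$
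lookups.

A record lying below a child is smaller than the smallest record of that child. That smallest record is either not moved
or is the last one moved. So the moved records are larger than all those left below $u$, and the invariants hold in the
subtree of $u$ when the refill ends.

Let $m_u\ge K$ be the number of rows covered by $u$. Records only move upwards, so at most $m_u/K$ refills of $u$ end
with $K$ records. Any other refill leaves all the proper descendants of $u$ empty, and at most one more refill of $u$ can
follow it. Hence $u$ is refilled $O(m_u/K)$ times. Every round either fills $u$ or causes the refill of a child. As
$\sum_u m_u=O(m\Delta)$, all the refills together cost $O(\rho m\Delta/K)=O(\rho m\Delta^2/\lambda)=O(m)$. This includes
the construction, which puts every record in its leaf and then refills the internal nodes bottom-up.

\paragraph{Deletions.}
To delete a record $e$, consider the path to the leaf of its row. The condition ``the node is empty, or its smallest
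record is at most $e$'' is false above the node that holds $e$, and true from that node downwards. So a binary search on
the path finds the node in $O(\lg\Delta)$ time. We remove $e$ with one lookup, and refill the node if it has become empty.
This completes the last missing piece.

\begin{lemma}
\label{lem:pst}
A block of $m$ points can be stored in $O(m\Delta)$ bits so that one-sided block queries take $O(\Delta/\lg\rho+k)$
worst-case time. The construction and all the deletions take $O(m\lg\lambda)$ time in total.
\end{lemma}

\section{Extensions}
\label{sec:ext}

\subsection{Worst-Case Queries and Emptiness}

The query time in Theorem~\ref{thm:main} is expected and amortized only because of our choice of $\cD$. Mortensen's
structure \cite{Mor06} answers queries in $O(\lg n/\lg\lg n+k)$ worst-case time, with $O(\lg^{7/8+\eps}n)$ update time and
$O(n\lg^{7/8+\eps}n)$ words. Using it in Theorem~\ref{thm:red} makes our queries worst-case. Emptiness can then be decided
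by running a reporting query for as many steps as its bound allows for $k=0$. If the query has not finished by then, the
rectangle contains a point.

\begin{theorem}
For any constant $\eps>0$, the three tradeoffs of Theorem~\ref{thm:main} hold with worst-case query times and
$O(\lg^{7/8+\eps}n)$ amortized update time. In particular, range emptiness is decided in the optimal
$O(\lg n/\lg\lg n)$ worst-case time within $O(n)$ words.
\end{theorem}

\subsection{Higher Dimensions}

The saving in space carries over through the usual range tree of large degree \cite{ABR00,Mor06}. To go from dimension
$d-1$ to dimension $d$, we keep a weight-balanced B-tree \cite{AV03} of degree $\Theta(\lg^\gamma n)$ on the last coordinate,
for a small constant $\gamma>0$. For each interval of children of each node, we store a $(d-1)$-dimensional structure on the
points below those children.

A query locates its two boundary leaves with an exponential search tree and climbs from them. It decomposes into
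$O(\lg n/\lg\lg n)$ queries on disjoint sets. Each point belongs to $O(\lg^{1+2\gamma}n)$ secondary structures. A node of
weight $W$ splits only after $\Omega(W)$ insertions below it, and rebuilding the structures of its halves and of its parent
takes $O(W\lg^{3\gamma}n)$ insertions. A deletion removes the point from the secondary structures but leaves the tree unchanged,
and we rebuild everything after $\Theta(n)$ updates. So each added dimension multiplies the additive term of the query time by
$O(\lg n/\lg\lg n)$, and the space and the update time by $O(\lg^{1+3\gamma}n)$. We start from the third tradeoff of
Theorem~\ref{thm:main} and rescale $\eps$.

\begin{theorem}
For any constants $d\ge2$ and $\eps>0$, a dynamic set of $n$ points in $d$ dimensions can be stored in
$O(n\lg^{d-2+\eps}n)$ words, with range reporting in $O((\lg n/\lg\lg n)^{d-1}+k)$ time and updates in
$O(\lg^{d-4/3+\eps}n)$ time. The times are expected and amortized.
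\end{theorem}

\section{Conclusions and Open Questions}
\label{sec:concl}

Dynamic planar range reporting admits the same tradeoffs between space and time per reported point as the best static
solutions, together with an optimal additive query term and sublogarithmic updates. Compared with the fastest published
structure \cite{CT18}, we save a factor of about $\lg^{2/3}n$ in space and lose a factor $\lg^\eps n$ in update time. With
linear space we also pay $\lg^\eps n$ per reported point, as the static solutions do.

The exponent $2/3$ in Theorem~\ref{thm:del} comes from the general block queries. There a tag of $\Theta(\Delta)$ bits crosses
$O(\Delta)$ nodes in each of up to $\Delta$ routing trees, and a query reads those nodes again, which limits $\Delta$ to about
$\lambda^{1/3}$. Sharing this work among the levels of the inner tree might reduce the overhead of Theorem~\ref{thm:red}
towards $\sqrt{\lg n}$. It also remains open whether our update bounds can be made worst-case in linear space. Both the
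periodic rebuilding and the charging of deletions to the construction would have to be replaced.

\end{document}
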